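\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Finiteness conditions for parabolic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which proper parabolic subalgebras of $q$-Schur algebras are $\tau$-tilting finite, silting-discrete or derived-discrete, for every degree, every nonzero $q$ and every characteristic. The last two conditions are equivalent in this family, and each $\tau$-tilting infinite member has infinitely many bricks of one dimension. Wang's classification for Borel--Schur algebras is the case of a minimal parabolic with $q=1$.
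\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $K$ of characteristic $p\geq0$. Derived-discreteness \cite{Vo}, silting-discreteness \cite{Ai} and $\tau$-tilting finiteness \cite{AIR,DIJ} bound, respectively, the indecomposable complexes, the silting complexes and the two-term silting complexes of $A$. Each condition implies the next, and the last one holds exactly when $A$ has finitely many bricks.

Green \cite{Gr} attached a subalgebra of the Schur algebra $S(n,r)$ to each subgroup of $\mathrm{GL}_n$. The parabolic subgroups give a family running from the Borel--Schur algebra $S^+(n,r)$ to $S(n,r)$. Erdmann, Santana and Yudin drew attention to this family after finding the representation type of $S^+(n,r)$ \cite{ESY1,ESY2}. At one end of it, the $\tau$-tilting finite Schur algebras were found in \cite{W3,AW}. At the other, Wang \cite{W1} settled all three finiteness conditions for $S^+(n,r)$.

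We extend both main theorems of \cite{W1} to all proper parabolic subgroups and to their quantisations. Let $\ba=(a_1,\dots,a_k)$ be a composition of $n$ into positive parts and let $q\in K^\times$. We write $S_q(\ba,r)$ for the subalgebra of the $q$-Schur algebra $S_q(n,r)$ attached to block upper triangular matrices of shape $\ba$. Thus $S_1((1^n),r)=S^+(n,r)$, and $\ba=(1^n)$ in general gives the quantised Borel--Schur algebras studied in \cite{DSY}. Let $\ell$ be the least positive integer with $1+q+\dots+q^{\ell-1}=0$, and put $\ell=\infty$ if there is none. When $k=2$, we put $a=\max(a_1,a_2)$ and $b=\min(a_1,a_2)$.

\begin{mainthm}\label{A}
Let $k\geq2$ and $r\geq1$. Then $S_q(\ba,r)$ is $\tau$-tilting finite if and only if either $r=1$, or $k=2$ and $r$ is at most the entry of the table
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ccccc}
&\ell=2&\ell=3&\ell=4&\ell=5&6\leq\ell\leq\infty\\ \hline
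a=b=1&r_p&5&6&6&\ell\\
a=2,\ b=1&2&3&3&4&4\\
a\geq3,\ b=1&2&3&3&3&3\\
b\geq2&2&2&2&2&2
\end{array}
\]
where $r_2=4$, $r_3=5$, and $r_p=6$ if $p=0$ or $p\geq5$. In all other cases, $S_q(\ba,r)$ has infinitely many non-isomorphic bricks of the same dimension.
\end{mainthm}

The last assertion is the second brick--Brauer--Thrall conjecture for this family. For $q=1$, Theorem~\ref{A} and \cite{W3,AW} together cover every parabolic subgroup of $\mathrm{GL}_n$. We do not treat $k=1$ here.

Most of the work lies in proving finiteness for five algebras on the boundary of the table. As in \cite{W1,W2}, we bound the bricks by a quadratic form in the multiplicities of indecomposable modules over a subalgebra. Those papers obtain the subalgebra by removing a source vertex. We remove a set of arrows, chosen so that the form can be estimated by explicit sums of squares.

\begin{mainthm}\label{B}
Let $k\geq2$ and $r\geq1$. The following are equivalent:
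\begin{enumerate}
\item $S_q(\ba,r)$ is derived-discrete;
\item $S_q(\ba,r)$ is silting-discrete;
\item $r=1$, or $k=2$ and one of the following holds:
\begin{itemize}
\item $r=2<\ell$;
\item $b=1$ and $r=3<\ell$;
\item $a=b=1$, and $r<\ell$ or $r=\ell=2$.
\end{itemize}
\end{enumerate}
\end{mainthm}

For $S^+(n,r)$ in characteristic zero the three conditions agree \cite{W1}. This fails for parabolic subgroups: $S_1((2,1),4)$ is then $\tau$-tilting finite but not silting-discrete.

Section~\ref{s2} collects the criteria we use and describes the algebras. Theorem~\ref{A} is proved in Section~\ref{s3}, and Theorem~\ref{B} in Section~\ref{s4}.

\section{Preliminaries}\label{s2}

Modules are finite-dimensional left modules, and arrows are drawn in the direction in which they act. We write $\hom$ for $\dim_K\Hom$. All three finiteness conditions are invariant under Morita equivalence and under passage to the opposite algebra.

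\subsection{$\tau$-tilting finiteness and bricks}
A \emph{brick} is a module with endomorphism algebra $K$. An algebra is $\tau$-tilting finite if and only if it has finitely many bricks \cite[Theorem 4.2]{DIJ}, and this holds if and only if its bricks have bounded length \cite{ST}. We say that $A$ has a \emph{brick family} if it has infinitely many non-isomorphic bricks of one dimension. Tame concealed algebras, in particular path algebras of Euclidean quivers, have brick families: take the homogeneous simple regular modules.

Inflation from a quotient $A/I$, and the functor $Ae\otimes_{eAe}-$ for a \emph{truncation} $eAe$ with $e^2=e$, are fully faithful and preserve boundedness of dimension. Hence $\tau$-tilting finiteness passes from $A$ to $A/I$ and $eAe$, and brick families pass in the other direction.

Let $B$ be a representation-finite subalgebra of $A$, and let $\cE\colon(\md B)^{\rm op}\times\md B\to\md K$ be a bilinear functor. Suppose that $A$-modules are the same as pairs $(N,\eta)$, where $N$ is the restriction to $B$ and $\eta\in\cE(N,N)$, and that morphisms are the $B$-maps $f$ with $f\eta=\eta'f$. Then
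\[
Q(N)=\hom_B(N,N)-\dim\cE(N,N)
\]
is a quadratic form in the multiplicities of the indecomposable summands of $N$. The next lemma is Tits' classical dimension count; for one-point extensions, compare \cite{W2}.

\begin{lemma}\label{count}
Let $C$ be a union of closed faces of the real nonnegative orthant. Suppose that $C$ contains the multiplicity vector of $N$ for every brick $(N,\eta)$ with $N$ decomposable. If $Q>0$ on $C\setminus\{0\}$, then $A$ is $\tau$-tilting finite.
\end{lemma}
\begin{proof}
For a brick, the map $\End_B(N)\to\cE(N,N)$, $f\mapsto f\eta-\eta f$, has a one-dimensional kernel. So $Q(N)\leq1$. By compactness there is $c>0$ with $Q(\mathbf m)\geq c|\mathbf m|^2$ on $C$. The bricks therefore have bounded length.
\end{proof}

A summand $X$ of $N$ with $\cE(X,-)=0=\cE(-,X)$ splits off from $(N,\eta)$. We shall always leave such indecomposables out of $C$.

\subsection{Silting-discreteness and derived-discreteness}
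The algebra $A$ is \emph{silting-discrete} if every interval in the poset of basic silting objects of $\per A$ is finite. It is \emph{derived-discrete} if there are finitely many indecomposable bounded complexes with any given cohomology dimension vectors. Both properties are derived invariants. The second implies the first, which implies $\tau$-tilting finiteness; see \cite{AH}. Silting-discreteness passes to full triangulated subcategories, and hence to truncations \cite[Theorem 2.10 and Corollary 2.11]{AH}.

The next lemma isolates the argument of \cite[Section 4]{W1}. For $E,F\in\per A$, put $h(E,F)=\sum_i\hom(E,F[i])$.

\begin{lemma}\label{triple}
Let $E,F,G\in\per A$. Suppose that the matrix of $h$ on $(E,F,G)$, or its transpose, is
$\left(\begin{smallmatrix}1&2&1\\0&1&0\\0&0&1\end{smallmatrix}\right)$.
Then $A$ is not silting-discrete.
\end{lemma}
\begin{proof}
The graded endomorphism algebra of $E\oplus F\oplus G$ is a graded path algebra $K\Delta$, whose graph is a double edge with a further edge attached. Lifting the arrows to cocycles gives a quasi-isomorphism from $K\Delta$ to the dg endomorphism algebra. So $\per K\Delta$ embeds in $\per A$. By \cite[Theorem A]{Fu}, a connected acyclic graded quiver with silting-discrete path algebra has Dynkin type or type $\widetilde{\mathbb A}$. The graph of $\Delta$ is neither.
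\end{proof}

We also need a standard consequence of a theorem of Barot and Lenzing.

\begin{lemma}\label{forest}
Let $A_1=K$ and let $A_{i+1}=A_i[M_i]$ be one-point extensions for $1\leq i<m$. Suppose that $M_i$ has at most one indecomposable summand in each block of $A_i$, and that the Euler form of $A_{m-1}$ is positive definite. Then $A_m$ is derived equivalent to the path algebra of a forest.
\end{lemma}
\begin{proof}
Suppose that $A_i$, $i<m$, is derived equivalent to the path algebra of a forest. Its Euler form is a restriction of that of $A_{m-1}$, so the components of the forest are Dynkin. Every indecomposable object in the derived category of a Dynkin quiver lies on a section of the Auslander--Reiten quiver. We may therefore choose the orientation and the equivalence so that $M_i$ becomes projective. A derived equivalence sending a module to a module extends to the one-point extensions \cite[Theorem 1]{BL}. The extension by this projective module is again the path algebra of a forest.
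\end{proof}

\subsection{Parabolic $q$-Schur algebras}
Our references for $q$-Schur algebras are \cite{PW,Do,Mat}. Fix $v$ with $v^2=q$, taking $v=1$ if $q=1$. The bialgebra $\cO(n)$ has generators $c_{ij}$, coproduct $c_{ij}\mapsto\sum_sc_{is}\otimes c_{sj}$, and relations
\[
c_{is}c_{it}=vc_{it}c_{is},\quad c_{is}c_{js}=vc_{js}c_{is},\quad c_{it}c_{js}=c_{js}c_{it},\quad [c_{is},c_{jt}]=(v-v^{-1})c_{it}c_{js}
\]
for $i<j$ and $s<t$. Divide $\{1,\dots,n\}$ into consecutive blocks of sizes $a_1,\dots,a_k$. Let $\cO(\ba)$ be the quotient bialgebra in which $c_{ij}=0$ whenever $i$ lies in a later block than $j$. The ordered monomials in the remaining generators form a basis. We define
\[
S_q(\ba,r)=\cO(\ba)_r^*\subseteq\cO(n)_r^*=S_q(n,r).
\]
Let $\xi_\lambda$ denote the weight idempotents. Then $\xi_\lambda S_q(\ba,r)\xi_\mu$ is dual to the span of the monomials with row content $\lambda$ and column content $\mu$. The simple modules are those of the Levi quotient, which is the product of the algebras $\bigotimes_iS_q(a_i,r_i)$ over $\sum_ir_i=r$. We write $L(\lambda)$ for the simple $S_q(a,|\lambda|)$-module of highest weight $\lambda$, and $V=L(1)$.

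The following reductions extend those of \cite[Proposition 3.2]{ESY2} and \cite[Section 2]{W1}.

\begin{lemma}\label{red}
\begin{enumerate}
\item Suppose that $\ba'$ is obtained from $\ba$ by decreasing parts and deleting zeros. Then $S_q(\ba',r)$ is a truncation of $S_q(\ba,r)$. The two algebras are Morita equivalent if $a_i'=\min(a_i,r)$ for all $i$.
\item If $a_k=1$, then $S_q(\ba,r)$ is a truncation of $S_q(\ba,r+1)$.
\item Reversing $\ba$ gives the opposite algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), keep the first $a_i'$ indices of each block and sum the $\xi_\lambda$ supported on them. When $a_i'=\min(a_i,r)$, this idempotent annihilates no simple module. For (2), multiplication by the group-like element $c_{nn}$ embeds the coalgebra $\cO(\ba)_r$ in $\cO(\ba)_{r+1}$. Its image is dual to the truncation by $\sum_{\lambda_n\geq1}\xi_\lambda$. For (3), the map $c_{ij}\mapsto c_{n+1-j,n+1-i}$ reverses both products and coproducts.
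\end{proof}

\subsection{Parabolics of shape $(a,1)$}\label{gamma}
Let $n=a+1$. The bialgebra $\cO(a,1)$ has a split projection onto its Levi factor $\cO(a)\otimes K[c_{nn}]$. After inverting $c_{nn}$ and the quantum determinant, it is the biproduct \cite{Ra} of this factor with the quantum affine space on the primitive elements $c_{in}c_{nn}^{-1}$, $i\leq a$. The coproduct of the latter is given by the braided binomial formula \cite[Chapter 10]{Maj}. Dualising gives the familiar semidirect product description of the modules, which we now recall.

Let $\Gamma=\bigoplus_j\Gamma^j$ be the quantum divided power algebra of $V$. Here $\Gamma^j$ is the Weyl module of $S_q(a,j)$ of highest weight $(j)$. It has a weight basis $\epsilon^{(m)}$, with $m\in\mathbb N^a$ and $|m|=j$, and up to a power of $v$ we have
\begin{equation}\label{mult}
\epsilon^{(m)}\epsilon^{(m')}=\prod_{i=1}^a\binom{m_i+m_i'}{m_i}_{\!q}\,\epsilon^{(m+m')}.
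\end{equation}
An $S_q((a,1),r)$-module is a graded $\Gamma$-module $M_0\oplus\dots\oplus M_r$ in which each $M_d$ is an $S_q(a,d)$-module and the action maps $\Gamma^j\otimes M_d\to M_{d+j}$ are homomorphisms. A projective $S_q(a,d)$-module $N$ gives the projective module $\bigoplus_{j\leq r-d}\Gamma^j\otimes N$.

By \eqref{mult}, the multiplication $V^{\otimes j}\to\Gamma^j$ is onto for $j<\ell$. In these degrees $\Gamma$ is the tensor algebra of $V$ modulo $L(1,1)\subseteq V\otimes V$.

For $r<\ell$, let $\bH(a,r)$ be the basic algebra of $S_q((a,1),r)$. The next description is well known for $q=1$ and $p=0$; compare \cite{SS}.

\begin{lemma}\label{pieri}
The vertices of $\bH(a,r)$ are the partitions of size at most $r$ with at most $a$ rows, and the arrows add one box. A path from $\lambda$ to $\nu$ is nonzero exactly when $\nu/\lambda$ is a horizontal strip, and any two parallel paths are proportional. The Euler form is $\sum(-1)^{|\nu/\lambda|}d_\lambda d_\nu$, summed over the vertical strips $\nu/\lambda$.
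\end{lemma}
\begin{proof}
The algebras $S_q(a,d)$, $d\leq r$, are semisimple. Put $j=|\nu|-|\lambda|$. By Pieri's rule, $L(\nu)$ occurs in $\Gamma^j\otimes L(\lambda)$ once if $\nu/\lambda$ is a horizontal strip, and does not occur otherwise.

In the first case, multiplication defines a nonzero functional $\mu$ on $\Hom(L(\nu),V^{\otimes j}\otimes L(\lambda))$. This space is a skew Specht module for the Hecke algebra. Its seminormal basis is indexed by the paths from $\lambda$ to $\nu$, and $\mu$ evaluates these paths. We have $\mu T_i=q\mu$ for each Hecke generator $T_i$. On two paths differing at one vertex, the relevant $T_i$ acts by a $2\times2$ matrix whose off-diagonal entries are nonzero, as $r<\ell$; see \cite[Chapter 3]{Mat}. So if $\mu$ vanishes on one of the two paths, it vanishes on the other. Such moves connect all paths from $\lambda$ to $\nu$, so $\mu$ vanishes on none.

Finally, the Cartan matrix represents multiplication by $\sum_jh_j$ on Schur polynomials, modulo degrees above $r$. Its inverse represents multiplication by $\sum_j(-1)^je_j$.
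\end{proof}

Now let $a=1$ and $\ell<\infty$. The powers of $v$ in \eqref{mult} can be removed by rescaling, and the quantum Lucas theorem gives
\[
\Gamma\cong K[x,y]/(x^\ell)\ \text{ if }p=0,\qquad \Gamma\cong K[x,y,z,\dots]/(x^\ell,y^p,z^p,\dots)\ \text{ if }p>0,
\]
with generators of degrees $1,\ell,\ell p,\dots$. Let $\Lambda(\ell,r)$ be the algebra with vertices $0,\dots,r$, arrows $x\colon i\to i+1$ and $y\colon i\to i+\ell$, and relations $x^\ell=0$ and $xy=yx$. Then
\begin{equation}\label{borel}
S_q((1,1),r)\cong\Lambda(\ell,r)\qquad\text{if $p=0$ or $r<\ell p$.}
\end{equation}
A $\Lambda(\ell,r)$-module is a graded $K[x]/(x^\ell)$-module in degrees $0,\dots,r$, with an arbitrary endomorphism $y$ of degree $\ell$. The indecomposable graded $K[x]/(x^\ell)$-modules are the intervals $[i,j]$ with $j-i<\ell$. The space of maps $[i,j]\to[i',j']$ of degree $s$ is one-dimensional if
\begin{equation}\label{int}
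i'\leq i+s\leq j'\leq j+s,
\end{equation}
and is zero otherwise.

\subsection{The shape $(2,2)$ in degree two}\label{22}
Put $T=S_q(2,2)$ and $\xi=\xi_{(1,1)}\in T$. Truncate $S_q((2,2),2)$ at the weights supported on $\{1,2\}$, the weight $(1,0,0,1)$, and the weights supported on $\{3,4\}$. No simple module is annihilated. The generators in any two rows and two columns satisfy the relations of $\cO(2)$. Comparing monomial bases and coproducts therefore identifies the truncation with
\[
\begin{pmatrix}T&T\xi&T\\0&K\xi&\xi T\\0&0&T\end{pmatrix}.
\]
A module over this algebra is a map $X\to Y$ of $T$-modules, together with a factorisation $\xi X\to W\to\xi Y$ of its restriction through a vector space $W$.

\section{$\tau$-tilting finiteness}\label{s3}

\subsection{$\tau$-tilting infinite cases}

\begin{proposition}\label{i1}
The algebra $S_q((1,1,1),2)$ has a brick family. So does $S_q((2,2),r)$ for $3\leq r\leq\ell$.
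\end{proposition}
\begin{proof}
Truncate the first algebra at the weights $011$, $101$, $020$, $110$; compare \cite[Section 3]{W1} for $q=1$. The off-diagonal monomials are $c_{11}c_{23}$, $c_{12}c_{33}$, $c_{12}c_{22}$, $c_{22}c_{23}$, whose duals we call $\alpha,\alpha',\beta,\beta'$, together with $c_{12}c_{23}$ and $c_{13}c_{22}$. On these last two monomials, $\alpha\alpha'$ takes the values $1,0$ and $\beta\beta'$ takes the values $1,v^{-1}$. So the two products are independent, and the truncation is a path algebra of type $\widetilde{\mathbb A}_3$.

Truncate the second algebra at the weights with $\lambda_1+\lambda_2\in\{1,2\}$. The result is triangular with semisimple diagonal entries $S_q(2,1)\otimes S_q(2,r-1)$ and $S_q(2,2)\otimes S_q(2,r-2)$, so it is hereditary. Its off-diagonal part is dual to the Levi bicomodule
\[
\cO(2)_1\otimes\langle c_{ij}:i\leq2<j\rangle\otimes\cO(2)_{r-2}.
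\]
Hence the number of arrows joining $V\boxtimes L(\mu)$ and $L(\nu)\boxtimes L(r-2)$ is
\[
[V\otimes V:L(\nu)]\,[V\otimes L(r-2):L(\mu)].
\]
The choices $\nu=(2),(1,1)$ and $\mu=(r-1),(r-2,1)$ give a subquiver of type $\widetilde{\mathbb A}_3$.
\end{proof}

\begin{proposition}\label{i2}
If $\ell>5$, then $\bH(2,5)$ has a brick family. If $\ell>4$, then so does $\bH(3,4)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{pieri}, the truncation of $\bH(2,5)$ at $(3)$, $(2,1)$, $(3,1)$, $(4,1)$, $(3,2)$ is a path algebra of type $\widetilde{\mathbb D}_4$.

Take three complete flags $L_i\subset H_i\subset W=K^3$. Truncate $\bH(3,4)$ at the following eight vertices, and place at them the indicated spaces:
\[
\begin{array}{cccccccc}
(1,1)&(2)&(2,1)&(2,2)&(2,1,1)&(3,1)&(3)&(4)\\ \hline
L_1&L_2&W&W/H_1&W/H_2&W/L_3&W/L_3&W/H_3.
\end{array}
\]
The relations of the truncation are the zero relations from $(1,1)$ to $(2,2)$ and from $(2)$ to $(2,1,1)$, and one square, which commutes after rescaling an arrow. The natural maps satisfy these relations. Morphisms between the resulting modules are the linear maps of $W$ that respect the flags. A brick family for the subspace quiver of type $\widetilde{\mathbb E}_6$ now gives the claim.
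\end{proof}

\begin{proposition}\label{i3}
Let $\ell<\infty$. Then $S_q((2,1),\ell+1)$ has a brick family. If $\ell\geq4$, then so does $S_q((2,1),\ell)$.
\end{proposition}
\begin{proof}
Let $J$ be the image of $V^{\otimes(\ell+1)}$ in $\Gamma^{\ell+1}$. By \eqref{mult}, $\epsilon^{(\ell+1,0)}\notin J$. For $t\in K$, put
\[
M(t)=\Gamma^1\oplus\dots\oplus\Gamma^\ell\oplus\Gamma^{\ell+1}/J.
\]
Let $\Gamma$ act by multiplication, except that the action of $\Gamma^\ell$ on $\Gamma^1$ is multiplied by $t$. The only associativity conditions affected are those on $\Gamma^i\otimes\Gamma^{\ell-i}\otimes\Gamma^1$ with $0<i<\ell$. There both sides lie in $J$, so $M(t)$ is a module.

Each component is a nonzero quotient of a Weyl module, so a morphism $M(t)\to M(t')$ is a scalar on each component. Multiplication by $V$ is nonzero between consecutive components, so these scalars agree. Since $\epsilon^{(\ell,0)}\epsilon^{(1,0)}\notin J$, the common scalar is zero unless $t=t'$. This proves the first assertion.

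Let $\ell\geq4$. The module $\Gamma^\ell$ is uniserial with top $L(\ell)$ and socle $R=V\Gamma^{\ell-1}\cong L(\ell-1,1)$. Moreover, $V\otimes L(\ell-2,1)\cong R\oplus L(\ell-2,2)$. Take a plane $E$ and two complete flags $F_\bullet,G_\bullet$ in $W=K^4$. Put $Y=R\otimes W+\Gamma^\ell\otimes E\subseteq\Gamma^\ell\otimes W$ and
\begin{align*}
M_{\ell-3}&=\Gamma^{\ell-3}\otimes F_1,\\
M_{\ell-2}&=(\Gamma^{\ell-2}\otimes F_2)\oplus(L(\ell-3,1)\otimes G_1),\\
M_{\ell-1}&=(\Gamma^{\ell-1}\otimes F_3)\oplus(L(\ell-2,1)\otimes G_3),\\
M_\ell&=Y\oplus(L(\ell-2,2)\otimes G_3/G_2).
\end{align*}
On the first summands, let $V$ act by multiplication tensored with the inclusions $F_1\subset F_2\subset F_3\subset W$. On the second summands, use the projections onto $L(\ell-2,1)$, $R$ and $L(\ell-2,2)$, tensored with $G_1\to G_3$, $G_3\to W$ and $G_3\to G_3/G_2$, respectively.

Only $\Gamma^j$ with $j\leq3<\ell$ can act, so it suffices to check that $L(1,1)\subseteq V\otimes V$ acts as zero. On the first summands this holds because it holds in $\Gamma$. For the second, note that $L(1,1)\otimes L(\ell-3,1)\cong L(\ell-2,2)$ has no nonzero map to $R$, and that $G_1\to G_3/G_2$ is zero. So $M$ is a module.

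The module $Y$ has socle $R\otimes W$ and radical $R\otimes E$, and a map between two such modules is determined on the socle. It follows that morphisms between the modules $M$ are the linear maps of $W$ respecting $E$, $F_\bullet$ and $G_\bullet$. A brick family for the subspace quiver of type $\widetilde{\mathbb E}_7$ completes the proof.
\end{proof}

\begin{proposition}\label{i4}
Let $\ell<\infty$, and let $r$ exceed the entry in the first row of the table in Theorem~\ref{A} by one. Then $S_q((1,1),r)$ has a brick family.
\end{proposition}
\begin{proof}
We use two tame concealed algebras of type $\widetilde{\mathbb E}_7$ that appear in \cite[Section 3]{W1} and \cite{ESY1}. For $m=1,2$, let $T_m$ have rows $u_0\to\dots\to u_3$ and $w_{m-3}\to\dots\to w_m$, arrows $u_i\to w_i$ for $0\leq i\leq m$, and commutative squares. Deleting arrows and vertices in \eqref{borel} gives the following quotients:
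\begin{itemize}
\item $T_1$ for $\ell\geq6$ and $r=\ell+1$, with $u_i=i$ and $w_i=i+\ell$;
\item $T_2$ for $\ell=5$ and $r=7$, with $u_i=i$ and $w_i=i+5$;
\item $T_2$ for $\ell=2$, $p\neq2,3$ and $r=7$, with $u_i=2i+1$ and $w_i=2i+2$.
\end{itemize}
For $(\ell,p,r)=(2,2,5)$ and $(2,3,6)$, keep only the cycles
\[
0\to2\leftarrow1\to5\leftarrow3\to4\leftarrow0
\quad\text{and}\quad
0\to2\leftarrow1\to3\to5\leftarrow4\to6\leftarrow0,
\]
respectively. The first of these is from \cite{W1}. Every path occurring in a defining relation uses a deleted arrow, so both quotients are path algebras of type $\widetilde{\mathbb A}$.

It remains to treat $\ell\in\{3,4\}$ and $r=\ell+3$. Put
\[
N=[0,1]\oplus[2,\ell+1]\oplus[3,\ell]\oplus[\ell+2,\ell+3].
\]
By \eqref{int}, there are no nonzero maps of degree $0$ between distinct summands. There are canonical maps of degree $\ell$ from the first summand to each middle one, and from each middle one to the last. Let $y$ be the sum of these four maps with coefficients $1,1,1,t$. This gives pairwise non-isomorphic bricks over $\Lambda(\ell,r)$ for $t\in K$. Now \eqref{borel} applies unless $(\ell,p)=(3,2)$. In that case take $t=-1$, so that $y^2=0$, and use the scalar $z\colon N_0\to N_6$ as the parameter.
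\end{proof}

\subsection{$\tau$-tilting finite cases with $r<\ell$}

\begin{proposition}\label{generic}
In each case assume that the degree is less than $\ell$.
\begin{enumerate}
\item The algebras $\bH(2,2)$, $\bH(2,3)$, $\bH(3,3)$ and $S_q((2,2),2)$ are derived equivalent to path algebras of Dynkin quivers.
\item The algebra $\bH(2,4)$ is representation-finite, and is derived equivalent to the path algebra of a Euclidean quiver.
\end{enumerate}
\end{proposition}
\begin{proof}
Build each algebra $\bH(a,r)$ in the statement by adding its vertices in order of decreasing size. By Lemma~\ref{pieri}, $\rad P_\lambda$ is indecomposable for $|\lambda|\leq r-2$. For $|\lambda|=r-1$ it is semisimple, and the vertices of sizes $r-1$ and $r$ span a tree. So the condition on the modules $M_i$ in Lemma~\ref{forest} holds.

Write $u_i$ and $w_i$ for the coordinates at $(i)$ and $(i,1)$. If $t$ is the coordinate at $(1^3)$, twice the Euler form of $\bH(3,3)$ is
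\[
u_0^2+(u_1-u_0-w_1+t)^2+(u_2-u_1-w_2)^2+(u_3-u_2)^2+u_3^2+(w_1-w_2)^2+t^2.
\]
This is positive definite, and the forms of $\bH(2,2)$ and $\bH(2,3)$ are restrictions of it.

By Subsection~\ref{22}, the basic algebra of $S_q((2,2),2)$ has arrows $x_i\to w\to y_j$ for $i,j\in\{1,2\}$, with zero composite for $i\neq j$. It too is built as in Lemma~\ref{forest}. Twice its Euler form is
\[
x_1^2+x_2^2+y_1^2+y_2^2+(w-x_1-y_2)^2+(w-x_2-y_1)^2,
\]
which is positive definite. This proves (1).

For $\bH(2,4)$, let $t$ be the coordinate at $(2,2)$, put $\sigma=(w_1+w_2+w_3)/6$, and set missing coordinates equal to zero. The Euler form is
\[
\tfrac12\sum_{i=0}^5(u_i-u_{i-1}-w_i+\sigma)^2+\tfrac14(2t+w_1-w_2)^2+\tfrac1{48}(4w_1-2w_2+w_3)^2+\tfrac1{16}(2w_2-3w_3)^2.
\]
Its radical is spanned by $(u;w;t)=(-1,-1,1,2,1;\,1,3,2;\,1)$. Thus the form is positive definite on $u_0=0$, and Lemma~\ref{forest} gives a derived equivalence with a Euclidean tree.

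The form is also weakly positive, since the radical vector has entries of both signs. It equals the Tits form, because the four minimal relations correspond to the four vertical strips of size two. The only decomposable radicals are at $(3)$ and $(2,1)$. They are separated, since deleting these vertices isolates $(4)$ and $(2,2)$, respectively. So $\bH(2,4)$ has a preprojective component \cite[IX.4.5]{ASS}. An algebra with a preprojective component and weakly positive Tits form is representation-finite \cite{Bo}.
\end{proof}

We now apply Lemma~\ref{count} to the five boundary algebras with $r\geq\ell$.

\subsection{The algebras $\Lambda(2,6)$, $\Lambda(4,6)$ and $\Lambda(5,6)$}

\begin{proposition}\label{f2}
The algebra $\Lambda(2,6)$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
Let $N$ be the underlying graded $K[x]$-module and let $\eta=y$. Denote the multiplicities of $[i,i]$ and $[i,i+1]$ by $m_{2i}$ and $m_{2i+1}$. By \eqref{int},
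\[
Q=\sum_{j=0}^{12}m_j(m_j+m_{j+1}-m_{j+3}-m_{j+4}),
\]
where $m_j=0$ for $j>12$. Let $\mathsf T$ be the symmetric $13\times13$ Toeplitz matrix with first row $(4,2,0,-2,-2,-1,0,\dots,0)$. Then $4Q=\mathbf m^{\mathsf t}\mathsf T\mathbf m+2\sum_jm_jm_{j+5}$. The leading principal minors of $\mathsf T$ are
\[
4,\ 12,\ 32,\ 64,\ 128,\ 256,\ 480,\ 756,\ 1188,\ 1863,\ 2280,\ 2048,\ 1536.
\]
So $\mathsf T$ is positive definite, and $Q>0$ on all nonzero nonnegative vectors.
\end{proof}

\begin{proposition}\label{f4}
The algebras $\Lambda(4,6)$ and $\Lambda(3,5)$ are $\tau$-tilting finite.
\end{proposition}
\begin{proof}
The second algebra is the truncation of the first that omits the vertex $3$. So let $M$ be a $\Lambda(4,6)$-module. Regard $U=(M_0,\dots,M_3)$ and $W=(M_4,M_5,M_6,0)$ as representations of $0\to1\to2\to3$, and take $N=(U,W)$. Then $\eta$ consists of $y\in\Hom(U,W)$ and a linear map $\varphi\colon U_3\to W_0$ for which all composites $U_i\to U_3\to W_0\to W_i$ vanish. Write
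\[
U=U'\oplus\bigoplus_{i=0}^3[i,3]^{\alpha_i},\qquad W=W'\oplus\bigoplus_{i=0}^3[0,i]^{\beta_i}\qquad(\beta_3=0),
\]
where, with letters now denoting multiplicities,
\[
U'=[0,0]^e\oplus[0,1]^u\oplus[0,2]^s\oplus[1,1]^a\oplus[1,2]^b\oplus[2,2]^c,\quad W'=[1,1]^{a'}\oplus[1,2]^{b'}\oplus[2,2]^{c'}.
\]
A pair of summands $[i,3]$ of $U$ and $[0,j]$ of $W$ contributes exactly one dimension to $\cE$: through $y$ if $i\leq j$, and through $\varphi$ if $i>j$. Hence
\[
\dim\cE(N,N)=\Bigl(\sum\alpha_i\Bigr)\Bigl(\sum\beta_i\Bigr)+\sum\alpha_i\dim W'_i+\sum\beta_i\dim U'_i+\hom(U',W').
\]
Put $t_i=\alpha_i-\beta_i$ and $\delta_i=\dim U'_i-\dim W'_i$. Thus
\[
\delta=(e+u+s,\ u+s+a+b-a'-b',\ s+b+c-b'-c',\ 0).
\]
Counting endomorphisms by \eqref{int} gives
\begin{equation}\label{six}
Q=\sum\alpha_i\beta_i+\tfrac12\Bigl(\bigl(\textstyle\sum t_i\bigr)^2+\sum(t_i+\delta_i)^2+e^2\Bigr)+Q',
\end{equation}
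where
\begin{align*}
Q'={}&\tfrac12(u^2+s^2-\delta_1^2-\delta_2^2)+u(a+b)+s(b+c)+a^2+b^2+c^2+ab+bc\\
&+a'^2+b'^2+c'^2+a'b'+b'c'-aa'-ba'-bb'-cb'-cc'.
\end{align*}
Put $E=2u+a+2b+c-a'-2b'-c'$. The six quantities squared in \eqref{six} have the signed sum $\sum\delta_i-e=E+3s$. By the Cauchy--Schwarz inequality, $12Q\geq(E+3s)^2+12Q'$. Expanding shows that the right side equals
\[
E^2+3(s-a)^2+3a^2+6(c^2+a'^2+c'^2)+12(ab'+bb'+bc'+ua'+ub')+6s(c+a'+2b'+c').
\]
Suppose that $Q\leq0$ at a nonnegative vector. Then $s=a=c=a'=c'=0$, $b'=u+b$ and $b'(u+b)=0$, so $u=b=b'=0$. Now \eqref{six} gives $e=0$, $\alpha_i=\beta_i$ and $\alpha_i\beta_i=0$. The vector is therefore zero.
\end{proof}

\begin{proposition}\label{f5}
The algebra $\Lambda(5,6)$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
Let $N$ be the underlying graded $K[x]$-module and let $\eta=y$. Intervals inside $[2,4]$ split off. Denote the multiplicities of
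\[
[0,0],\quad[0,j],\quad[1,j],\quad[1,5],\quad[i,5],\quad[i,6],\quad[6,6]\qquad(1\leq j\leq4,\ 2\leq i\leq5)
\]
by $\alpha,A_j,B_j,\pi,C_i,D_i,\delta$. Write $A,B,C,D$ for the sums of the $A_j,B_j,C_i,D_i$.

We first restrict the support, following the idea of \cite[Section 2]{W1}. If $i\leq j$, there are nonzero maps of degree $0$ from $[i,5]$ and $[i,6]$ to $[0,j]$ and $[1,j]$. They vanish in degrees $0,1,5,6$, so they commute with $y$. Hence for a brick there is $m\in\{1,\dots,4\}$ such that only indices $j\leq m<i$ occur. On this face, \eqref{int} gives
\begin{align*}
\dim\cE(N,N)={}&(\alpha+A)(C+\pi)+AD+(B+\pi)(D+\delta),\\
\hom(N,N)\geq{}&\alpha^2+\alpha A+\delta^2+\delta D+\pi^2+\pi(A+B+C+D)\\
&+\tfrac12\bigl(A^2+B^2+C^2+D^2+\textstyle\sum(A_j+B_j)^2+\sum(C_i+D_i)^2\bigr).
\end{align*}
Put $f(\alpha,A,C)=\alpha^2+\alpha(A-C-\pi)+\frac12(A-C)^2+\pi C+\frac12\pi^2$. Then
\begin{equation}\label{five}
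Q\geq f(\alpha,A,C)+\frac{(C+D)^2}{2(5-m)}+f(\delta,D,B)+\frac{(A+B)^2}{2m}-AD.
\end{equation}
Let $s=\max(A-C,0)$. Completing the square in $\alpha$, separately for $A\geq C$ and $A<C$, gives $f(\alpha,A,C)\geq\frac12s^2+\frac14\pi^2$. Since $s+(C+D)\geq A+D$, the first two terms of \eqref{five} sum to at least $\frac{(A+D)^2}{2(6-m)}+\frac14\pi^2$. In the same way, the next two sum to at least $\frac{(A+D)^2}{2(m+1)}+\frac14\pi^2$. Therefore
\[
Q\geq\tfrac27(A+D)^2-AD+\tfrac12\pi^2\geq\tfrac1{28}(A+D)^2+\tfrac12\pi^2.
\]
If $Q\leq0$, then $A=D=\pi=0$. The right side of \eqref{five} is then positive definite in $\alpha,\delta,B,C$, so these vanish too.
\end{proof}

\subsection{The algebra $S_q((2,2),2)$ with $\ell=2$}

\begin{proposition}\label{f22}
If $\ell=2$, then $S_q((2,2),2)$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
The basic algebra of $T=S_q(2,2)$ is $F\rightleftarrows L$ with $F\to L\to F$ equal to zero, and $\xi$ corresponds to the vertex $L$. Let $T'$ be obtained from it by adding an arrow $L\to W$. For a $T$-module $Y$, let $Y^\flat$ be the $T'$-module on which this arrow acts as the identity of $Y_L$. By Subsection~\ref{22}, we may take $N=(X,Y)\in\md T'\times\md T$ and $\eta\in\Hom_{T'}(X,Y^\flat)$.

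The indecomposable $T$-modules are the simples $F$ and $L$, two modules of length two, and $P_L$. Assign to these four types the vectors
\[
(0,0,1,1),\qquad(1,1,0,0),\qquad(1,0,1,0),\qquad(2,0,0,0).
\]
The inner product of the vectors of $Y'$ and $Y''$ is $\hom(Y',Y'')+\hom(Y'',Y')$. So $\hom(Y,Y)=\frac12|\bw|^2$, where $\bw$ is the sum of the vectors of the summands of $Y$.

The algebra $T'$ is a string algebra. Its indecomposables are the segments $\langle i,j\rangle$ of the string $W\leftarrow L\to F\to L\to W$, with positions numbered $1,\dots,5$. The modules $\langle2,j\rangle$ have no nonzero map to any $Y^\flat$. Up to isomorphism the others fall into four classes:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|c}
i&\text{modules}&\text{bounds for }\hom(-,Y^\flat)&\bu_i\\ \hline
1&\langle3,3\rangle,\langle3,4\rangle&1,0,1,0&(0,0,1,0)\\
2&\langle3,5\rangle&1,0,1,1&\frac12(1,0,1,1)\\
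3&\langle1,2\rangle,\langle1,3\rangle,\langle1,4\rangle&0,1,1,1&\frac12(1,1,1,0)\\
4&\langle5,5\rangle,\langle1,5\rangle&0,1,1,2&(1,0,0,0)
\end{array}
\]
The third column gives upper bounds for the four types of $Y$. Each is at most the inner product of $\bu_i$ with the vector of that type. Let $x_i$ be the total multiplicity of class $i$ in $X$ and put $\bu=\sum x_i\bu_i$. Then
\[
\hom(X,Y^\flat)\leq\bu\cdot\bw\leq\tfrac12|\bu|^2+\hom(Y,Y).
\]
Two modules in the same class are joined by a nonzero map. The same is true for any two modules from classes $1,2$, and for any two from classes $2,3,4$. Putting $\Sigma=x_1x_2+x_2x_3+x_2x_4+x_3x_4$, we get
\[
\hom(X,X)\geq\tfrac34x_1^2+x_2^2+\tfrac23x_3^2+\tfrac34x_4^2+\Sigma,\qquad
|\bu|^2=x_1^2+\tfrac34x_2^2+\tfrac34x_3^2+x_4^2+x_1x_3+\Sigma.
\]
Hence $Q\geq\frac14(x_1-x_3)^2+\frac58x_2^2+\frac1{24}x_3^2+\frac14x_4^2$. This is positive unless $X=0$, in which case $Q=\hom(Y,Y)$.
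\end{proof}

\subsection{The algebra $S_q((3,1),3)$ with $\ell=3$}

\begin{proposition}\label{f31}
If $\ell=3$, then $S_q((3,1),3)$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
Write $\alpha,\beta,\gamma$ for $(3),(2,1),(1^3)$. The basic algebra of $T=S_q(3,3)$ has quiver $\alpha\rightleftarrows\beta\rightleftarrows\gamma$, and its projective modules have Loewy series
\[
P_\alpha=\alpha/\beta,\qquad P_\beta=\beta/\alpha\gamma/\beta,\qquad P_\gamma=\gamma/\beta/\gamma;
\]
see \cite{EN}. The last two are injective. Factoring out their socles leaves an algebra with radical square zero and separated quiver $\mathbb A_3\sqcup\mathbb A_3$. So $T$ has eleven indecomposables $Y_1,\dots,Y_{11}$, which are listed below.

By Subsection~\ref{gamma}, a module consists of an $\bH(3,2)$-module $X$, a $T$-module $Y$ and $\eta\in\Hom(X,Y^\flat)$, where
\[
Y^\flat_\lambda=\Hom_T(\Gamma^{3-|\lambda|}\otimes L(\lambda),Y).
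\]
The modules $\Gamma^3$, $\Gamma^2\otimes V$, $V\otimes L(2)$ and $V\otimes L(1,1)$ are projective. Their characters identify them as $P_\alpha,P_\beta,P_\beta,P_\gamma$. The arrows of $\bH(3,2)$ act on $Y^\flat$ through the multiplication maps
\[
\Gamma^2\otimes V\to\Gamma^3,\qquad(V\otimes L(2))\oplus(V\otimes L(1,1))=V^{\otimes3}\twoheadrightarrow\Gamma^2\otimes V.
\]
The first map is nonzero. The second is an isomorphism on $V\otimes L(2)$, since $P_\gamma$ must map into $\rad P_\beta$. It is nonzero on $V\otimes L(1,1)$, since its kernel is $L(1,1)\otimes V$. Thus $Y^\flat$ has the spaces $Y_\alpha,Y_\beta,Y_\beta,Y_\gamma$ at the vertices $\emptyset,(1),(2),(1,1)$. Its maps are the arrow $f\colon Y_\alpha\to Y_\beta$, the identity of $Y_\beta$, and the arrow $g\colon Y_\beta\to Y_\gamma$.

The string algebra $\bH(3,2)$ has nine indecomposables, all thin. Those supported on $\{(1)\}$ and $\{(1),(1,1)\}$ have no nonzero map to any $Y^\flat$. To the other seven we assign vectors in $\mathbb R^8$, with orthonormal basis $e_1,\dots,e_8$:
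\[
\begin{array}{c|l|c|c}
i&\text{support of }X_i&\Hom(X_i,Y^\flat)&\bu_i\\ \hline
1&\emptyset&\ker f&e_2+e_3\\
2&\emptyset,(1)&\ker f&e_2+e_4\\
3&\emptyset,(1),(2)&Y_\alpha&e_1+e_2\\
4&(1),(2)&\ker g&e_1+e_5\\
5&(2)&Y_\beta&e_1+e_6\\
6&(1),(2),(1,1)&Y_\beta&e_1+e_7\\
7&(1,1)&Y_\gamma&e_7+e_8
\end{array}
\]
If $\bu_i\cdot\bu_j=1$, then there is a nonzero map between $X_i$ and $X_j$. So for $X=\bigoplus X_i^{x_i}$ and $\bu=\sum x_i\bu_i$, we have $2\hom(X,X)\geq|\bu|^2$.

Put $\mathbf s=\frac13(2e_2+e_3+e_4)$ and $\mathbf t=\frac12(e_1+e_6+e_7+e_8)$. The next table assigns a vector $\bw_j$ to $Y_j$. It also records the matrix $\mathsf C_{ij}=\hom(Y_i,Y_j)+\hom(Y_j,Y_i)$.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|c|l|ccccccccccc}
j&Y_j&\bw_j&\multicolumn{11}{c}{\mathsf C}\\ \hline
1&\alpha&e_2&2&0&0&1&1&0&0&1&1&0&0\\
2&\beta&e_1&0&2&0&1&1&1&1&1&1&2&0\\
3&\gamma&e_8&0&0&2&0&0&1&1&1&1&0&2\\
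4&\alpha/\beta&e_1&1&1&0&2&2&0&1&1&2&2&0\\
5&\beta/\alpha&e_1+\mathbf s&1&1&0&2&2&1&0&2&1&2&0\\
6&\gamma/\beta&\mathbf t+\frac12e_5&0&1&1&0&1&2&2&1&2&2&2\\
7&\beta/\gamma&\mathbf t&0&1&1&1&0&2&2&2&1&2&2\\
8&\alpha\gamma/\beta&e_1+\frac12(e_7+e_8)&1&1&1&1&2&1&2&2&3&2&2\\
9&\beta/\alpha\gamma&\mathbf s+\mathbf t&1&1&1&2&1&2&1&3&2&2&2\\
10&P_\beta&e_1+e_6+e_7&0&2&0&2&2&2&2&2&2&4&2\\
11&P_\gamma&\mathbf t+\frac12(e_7+e_8)&0&0&2&0&0&2&2&2&2&2&4
\end{array}
\]
Comparing the two tables gives $\hom(X_i,Y_j^\flat)\leq\bu_i\cdot\bw_j$ for all $i,j$. Let $Y=\bigoplus Y_j^{y_j}$, $\bw=\sum y_j\bw_j$ and $\mathsf R_{ij}=\mathsf C_{ij}-\bw_i\cdot\bw_j$. Then
\[
2Q\geq|\bu-\bw|^2+\mathbf y^{\mathsf t}\mathsf R\mathbf y.
\]
The diagonal of $\mathsf R$ is $(1,1,1,1,\frac13,\frac34,1,\frac12,\frac13,1,\frac32)$. Its only negative entries above the diagonal are
\[
\mathsf R_{2,11}=\mathsf R_{4,11}=\mathsf R_{5,11}=\mathsf R_{4,6}=\mathsf R_{5,7}=-\tfrac12,\qquad\mathsf R_{5,9}=-\tfrac16.
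\]
Also $\mathsf R_{6,11}=\mathsf R_{7,11}=\mathsf R_{9,11}=\frac12$. For $\mathbf y\geq0$ it follows that
\begin{align*}
\mathbf y^{\mathsf t}\mathsf R\mathbf y\geq{}&y_1^2+y_3^2+\tfrac12y_6^2+\tfrac12y_8^2+y_{10}^2+\tfrac1{12}(2y_5-3y_7-y_9-3y_{11})^2\\
&+\tfrac14(y_7-y_9-y_{11})^2+\tfrac14(2y_2-y_{11})^2+\tfrac14(2y_4-y_6-y_{11})^2.
\end{align*}
Suppose that $Q\leq0$. Then $\bu=\bw$ and all these squares vanish. The vector $\mathbf n=(1,-1,1,1,-1,-1,-1,1)$ is orthogonal to every $\bu_i$, so $0=\mathbf n\cdot\bw=y_2+y_4+y_5$. Hence $y_2=y_4=y_5=0$, and then $3y_7+y_9+3y_{11}=0$. Thus $\mathbf y=0$, so $\bu=0$ and all $x_i$ vanish.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{A}]
We use Lemma~\ref{red} throughout. The algebra $S_q(\ba,1)$ is Morita equivalent to a path algebra of type $\mathbb A_k$. For $k\geq3$ and $r\geq2$, Proposition~\ref{i1} gives a brick family. So let $\ba=(a,b)$ with $a\geq b$, and let $r\geq2$.

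Suppose that $r$ exceeds the entry of the table. For the first row, a brick family comes from Proposition~\ref{i4}. For the second, it comes from Proposition~\ref{i3} if $\ell\leq5$ and from Proposition~\ref{i2} if $\ell\geq6$. The third row follows from the second if $\ell\leq4$ and from Proposition~\ref{i2} if $\ell\geq5$. For the fourth, use Proposition~\ref{i1} if $r\leq\ell$ and Proposition~\ref{i3} if $r>\ell$.

Suppose now that $r$ is at most the entry. If $a\geq2$, the algebra is Morita equivalent to a truncation of $S_q((2,2),2)$, of $S_q((3,1),3)$ with $\ell\geq3$, or of $S_q((2,1),4)$ with $\ell\geq5$. These are $\tau$-tilting finite by Propositions~\ref{generic}, \ref{f22} and~\ref{f31}.

Finally let $a=b=1$. If $r<\ell$, we have a path algebra of type $\mathbb A_{r+1}$. If $r=\ell$, we have $\Lambda(\ell,\ell)$, a string algebra without bands. If $\ell=p=2$, then $q=1$, and $S^+(2,4)$ is $\tau$-tilting finite by \cite[Theorem 1]{W1}. In the remaining cases \eqref{borel} applies, and we conclude by Propositions~\ref{f2}, \ref{f4} and~\ref{f5}.
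\end{proof}

\section{Derived-discreteness and silting-discreteness}\label{s4}

We begin with three obstructions. For $q=1$, the first two are due to Wang \cite[Section 4]{W1}, and for the first we use the same simple modules as he does.

\begin{proposition}\label{nsd}
The following algebras are not silting-discrete: $\Lambda(\ell,\ell)$ for $3\leq\ell<\infty$; the algebra $\Lambda(2,3)$; and $S_q((2,1),2)$ for $\ell=2$.
\end{proposition}
\begin{proof}
In each case we give modules $E,F,G$ and their projective resolutions. The hypothesis of Lemma~\ref{triple} can be read off from these.

For $\Lambda(\ell,\ell)$, take the simple modules $E=S_0$, $F=S_\ell=P_\ell$ and $G=S_1$. The minimal resolutions are
\[
0\to P_\ell\to P_1\oplus P_\ell\to P_0\to E\to0,\qquad0\to P_2\to P_1\to G\to0.
\]

For $\Lambda(2,3)$, take $E=S_1$, $F=S_3=P_3$ and $G=[0,1]$. The minimal resolutions are
\[
0\to P_3\to P_2\oplus P_3\to P_1\to E\to0,\qquad0\to P_2\to P_0\to G\to0.
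\]

For $S_q((2,1),2)$, let $E=\Gamma^2$ and $F=L(1,1)$, both placed in degree $2$. Then $E$, $V\otimes V$ and $P=\Gamma^0\oplus\Gamma^1\oplus\Gamma^2$ are projective. Put $G=P/E$. The resolutions are
\[
0\to E\to V\otimes V\to F\to0,\qquad0\to E\to P\to G\to0.
\]
The map $\Hom(V\otimes V,E)\to\Hom(E,E)$ between one-dimensional spaces is zero, because $V\otimes V$ is indecomposable. So $h(F,E)=2$ and $h(G,E)=1$, and we obtain the transposed matrix of Lemma~\ref{triple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The implication $(1)\Rightarrow(2)$ holds for all algebras.

Assume (3). If $r=1$, or if $a=b=1$ and $r<\ell$, the basic algebra is a path algebra of type $\mathbb A$. The algebra $\Lambda(2,2)$ is a gentle one-cycle algebra with exactly one relation on its cycle. It fails the clock condition, so it is derived-discrete \cite{Vo}. All other cases are derived equivalent to Dynkin path algebras by Lemma~\ref{red} and Proposition~\ref{generic}(1). This gives (1).

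Assume (2), with $r\geq2$. The algebra is $\tau$-tilting finite, so $k=2$ by Theorem~\ref{A}. Suppose first that $r\geq\ell$. Unless $a=b=1$ and $r=\ell=2$, Lemma~\ref{red} shows that the algebra or its opposite has a truncation listed in Proposition~\ref{nsd}, which is impossible. Suppose next that $r<\ell$. The only case allowed by Theorem~\ref{A} and absent from (3) is $(a,b,r)=(2,1,4)$. By Proposition~\ref{generic}(2), this algebra is derived equivalent to a Euclidean path algebra, so it is not silting-discrete. Hence (3) holds.
\end{proof}

\end{document}
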